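\documentclass[aps,amssymb]{revtex4}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{thm-restate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bxi}{\boldsymbol{\xi}}

\begin{document}

\title{The two-leg lemma for a system of null-state partial differential equations:\\ a proof by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This article gives a short proof of the uniqueness lemma of Flores and Kleban for the $2N$ null-state equations of conformal field theory and multiple Schramm-L\"owner evolution. The lemma says that for $\kappa\in(0,8)$ and $N>1$, a solution $F$ must vanish if $(x_2,x_3),\ldots,(x_{2N-1},x_{2N})$ are all two-leg intervals of $F$.

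To a nonzero solution we attach a positive function $\varphi$, the squared norm of a solution of the Knizhnik-Zamolodchikov equations, and we observe that $\varphi$ is convex. Each two-leg interval $(x_i,x_{i+1})$ gives $\varphi$ a Neumann boundary condition, which convexity turns into the inequality $\partial_i\varphi\leq\partial_{i+1}\varphi$ throughout the domain. Together, these inequalities contradict the degree of homogeneity of $\varphi$. The proof never collapses more than one interval and constructs no solutions. It uses no growth bound and only one of the three conformal Ward identities.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This article concerns the main result of \cite{fk2}. We begin by stating the problem and describing the earlier work on it.

Fix $\kappa\in(0,8)$, let $\theta_1:=(6-\kappa)/2\kappa$, and let $\Omega_0:=\{\bx\in\mathbb{R}^{2N}\,|\,x_1<x_2<\ldots<x_{2N}\}$. Correlation functions of $2N$ one-leg boundary operators in conformal field theory \cite{bpz}, and partition functions of multiple SLE$_\kappa$ \cite{bbk,dub}, obey the null-state partial differential equations (PDEs)
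\be\label{nullstate}
\Bigg[\frac{\kappa}{4}\partial_j^2+\sum_{k\neq j}\left(\frac{\partial_k}{x_k-x_j}-\frac{\theta_1}{(x_k-x_j)^2}\right)\Bigg]F(\bx)=0,\quad j\in\{1,2,\ldots,2N\},
\ee
and the conformal Ward identities
\be\label{ward}
\sum_k\partial_kF(\bx)=0,\qquad\sum_k(x_k\partial_k+\theta_1)F(\bx)=0,\qquad\sum_k(x_k^2\partial_k+2\theta_1x_k)F(\bx)=0.
\ee
Flores and Kleban denote by $\mathcal{S}_N$ the space of classical solutions $F:\Omega_0\rightarrow\mathbb{R}$ of (\ref{nullstate}, \ref{ward}) that are bounded by $C\prod_{j<k}\max\{x_k-x_j,(x_k-x_j)^{-1}\}^p$ for some $C,p>0$. They call $(x_i,x_{i+1})$ a \emph{two-leg interval} of $F$ if, with the other coordinates held at any fixed values,
\be\label{twoleg}
\lim_{x_{i+1}\downarrow x_i}(x_{i+1}-x_i)^{2\theta_1}F(\bx)=0.
\ee
In \cite{fk1,fk2,fk3}, they prove that $\dim\mathcal{S}_N$ is the $N$th Catalan number $C_N$. Their upper bound rests on lemma 14 of \cite{fk1}, which is lemma 1 of \cite{fk2} and theorem \ref{main} below. The same lemma underlies the uniqueness of the pure partition functions of multiple SLE$_\kappa$ \cite{kp,pw}.

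The whole of \cite{fk2} is devoted to this lemma. The proof there merges the points $x_{2N},x_{2N-1},\ldots,x_2$ one after another. To carry the hypothesis through each merger, it estimates $F$ as two intervals collapse at once, using iterated Schauder estimates and sharp bounds on the Jacobi heat kernel.

The closest recent work is that of Chen, Huang, and Wu \cite{chw}, which builds on \cite{hw}. They convert (\ref{nullstate}) into a first-order system of Knizhnik-Zamolodchikov (KZ) type \cite{kz} and study the Ward identities with an $\mathfrak{sl}_2$ representation. In this way they recover $\dim\mathcal{S}_N=C_N$, and they show that the growth bound and the third identity of (\ref{ward}) follow from the other conditions. One may deduce theorem \ref{main} from this count by expanding $F$ in pure partition functions. That route also needs the existence and the asymptotics of those functions for every $\kappa\in(0,8)$, which is a substantial result in itself (see \cite{flpw} and the references there). The proof below needs neither the count nor any existence theorem.

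\subsection{Methodology}\label{method}

The proof has four steps.
\begin{enumerate}
\item We rewrite (\ref{nullstate}) as a first-order system for a vector $W$ whose entries are indexed by the subsets of $\{1,2,\ldots,2N\}$. If $F\neq0$, then the entries of the largest size present form a nonzero solution $U$ of the KZ equations.
\item If $(x_i,x_{i+1})$ is a two-leg interval, then $W$ stays bounded at the wall $x_i=x_{i+1}$ and becomes symmetric in $i$ and $i+1$ there. This is a statement about an ordinary differential equation (ODE).
\item The function $\varphi:=|U|^2$ is convex. By step 2, its normal derivative vanishes at that wall, so $\partial_i\varphi\leq\partial_{i+1}\varphi$ on all of $\Omega_0$.
\item The chain $\partial_2\varphi\leq\partial_3\varphi\leq\ldots\leq\partial_{2N}\varphi$ and Euler's identity bound the degree of homogeneity of $\varphi$. The actual degree violates this bound if $N>1$.
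\end{enumerate}
Convexity is what removes the two-interval estimates. It carries each boundary condition from its own wall into the interior of $\Omega_0$, and we combine the conditions there, rather than at the corners where the walls meet.

Several ingredients come from earlier work. The passage from (\ref{nullstate}) to a system of KZ type is in \cite{chw}. We obtain it with Dunkl operators \cite{dunkl}, by a device that is standard in the theory of Calogero-Moser systems \cite{matsuo,cherednik,opdam}. For the link between those systems and null-state equations, see \cite{cardy}. De Jeu \cite{dejeu} bounds the Dunkl kernel with the first derivative of a similar squared norm. The repeated integration at the end of step 2 is an ODE version of a technique in \cite{fk1,fk2}. To our knowledge, steps 3 and 4 are new.

These steps give the following theorem, which contains lemma 1 of \cite{fk2}.

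\begin{restatable}{theorem}{mainthm}\label{main}
Suppose that $\kappa\in(0,8)$ and $N>1$, and let $F\in C^2(\Omega_0)$ satisfy the null-state PDEs (\ref{nullstate}) and the second identity of (\ref{ward}). (In particular, $F$ may be any element of $\mathcal{S}_N$.) If $(x_i,x_{i+1})$ is a two-leg interval of $F$ for every $i\in\{2,3,\ldots,2N-1\}$, then $F=0$.
\end{restatable}

\subsection{Organization}

Section \ref{prelim} derives the first-order system. Section \ref{oneinterval} carries out step 2, and section \ref{interior} carries out step 3. Section \ref{theproof} completes the proof. Beyond calculus and linear ODE theory, we use two classical facts, both stated in the proof of lemma \ref{systemlem}: solutions of elliptic equations are smooth, and Dunkl operators commute.

\section{Preliminary estimates}\label{prelim}

Throughout this section, $F\in C^2(\Omega_0)$ is a solution of (\ref{nullstate}). We put
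\be\label{udef}
n:=2N,\qquad g:=\frac{4}{\kappa}>\frac{1}{2},\qquad u(\bx):=F(\bx)\prod_{j<k}(x_k-x_j)^{-g/2},
\ee
so that $\theta_1=(3g-2)/4$.

\begin{defn}
Let $V$ be the Euclidean space of real vectors $v=(v_S)$ indexed by the subsets $S\subseteq\{1,2,\ldots,n\}$. For $j\neq k$, let $(jk)S$ be the image of $S$ under the transposition of $j$ and $k$. We define linear maps $P_{jk}$ and $E_j$ on $V$ by
\be
(P_{jk}v)_S:=v_{(jk)S},\qquad(E_jv)_S:=\begin{cases}v_{S\cup\{j\}},&j\notin S\\0,&j\in S.\end{cases}
\ee
\end{defn}
\noindent
Each $P_{jk}$ is a symmetric orthogonal involution, so
\be\label{positive}
2\langle v,(1-P_{jk})v\rangle=|v-P_{jk}v|^2.
\ee

\begin{lem}\label{systemlem}
There is a smooth function $W:\Omega_0\rightarrow V$, with $W_\varnothing=u$ and $W_{\{j\}}=\partial_ju$, such that
\be\label{system}
\partial_jW=E_jW-g\sum_{k\neq j}\frac{(1-P_{jk})W}{x_j-x_k},\quad j\in\{1,2,\ldots,n\}.
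\ee
If $u$ is homogeneous of degree $-d$, then $W_S$ is homogeneous of degree $-d-|S|$.
\end{lem}

\begin{proof}
We multiply (\ref{nullstate}) by $g$ and express $F$ through $u$. In the coefficient of the undifferentiated $u$, each $(x_k-x_j)^{-2}$ appears with the factor $g^2/4-g/2+g^2/2-g\theta_1=0$. The remaining terms of that coefficient cancel by the identity
\[\frac{1}{(x_j-x_k)(x_j-x_m)}+\frac{1}{(x_k-x_j)(x_k-x_m)}+\frac{1}{(x_m-x_j)(x_m-x_k)}=0.\]
What is left is
\be\label{upde}
\partial_j^2u+g\sum_{k\neq j}\frac{\partial_ju-\partial_ku}{x_j-x_k}=0.
\ee
The sum of these equations over $j$ is a linear elliptic equation with smooth coefficients. Every $C^2$ solution of such an equation is smooth (Thm.\ 6.17 of \cite{giltru}), so $u$ is smooth.

Now we extend $u$ to a symmetric function on the set $X$ of points of $\mathbb{R}^n$ with distinct coordinates. By symmetry, (\ref{upde}) holds on all of $X$. With $s_{jk}$ the operator that exchanges the arguments $x_j$ and $x_k$, the Dunkl operators on $C^\infty(X)$ are
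\be\label{dunkl}
T_j:=\partial_j+g\sum_{k\neq j}\frac{1}{x_j-x_k}(1-s_{jk}).
\ee
Conjugation by $s_{jk}$ exchanges $T_j$ with $T_k$ and fixes the other $T_m$. Moreover, $T_jT_k=T_kT_j$ \cite{dunkl}.

(We recall the short proof of this last fact; see \cite{etingof}. We have $[T_j,x_m]=-gs_{jm}$ for $m\neq j$ and $[T_j,x_j]=1+g\sum_{m\neq j}s_{jm}$. Hence $[[T_j,T_k],x_m]=[[T_j,x_m],T_k]-[[T_k,x_m],T_j]=0$ for every $m$. Because $[T_j,T_k]$ annihilates constants, it annihilates all polynomials. It then annihilates every $f\in C^\infty(X)$, because $[T_j,T_k]f(\bx)$ involves only finitely many derivatives of $f$ at finitely many points, and some polynomial matches these.)

We define $W_S:=(\prod_{j\in S}T_j)u$. Because $u$ is symmetric, we have $s_{jk}W_S=W_{(jk)S}$ and $T_ju=\partial_ju$. In particular, $s_{jk}\partial_ju=\partial_ku$, so (\ref{upde}) says precisely that $T_j^2u=0$. By commutativity, $T_jW_S$ therefore equals $W_{S\cup\{j\}}$ if $j\notin S$ and zero if $j\in S$. After we write out $T_j$ and restrict to $\Omega_0$, this is (\ref{system}). Finally, each $T_j$ lowers the degree of a homogeneous function by one.
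\end{proof}

\subsection{Estimates involving one interval}\label{oneinterval}

We fix $i\in\{1,2,\ldots,n-1\}$ and write
\be
P:=P_{i,i+1},\qquad\Gamma:=\{\by\in\mathbb{R}^n\,|\,y_1<\ldots<y_i=y_{i+1}<\ldots<y_n\},\qquad\bxi:=\tfrac{1}{2}(\boldsymbol{e}_{i+1}-\boldsymbol{e}_i),
\ee
where $\boldsymbol{e}_j$ is the $j$th coordinate vector. Each $\bx\in\Omega_0$ has the form $\by+\delta\bxi$, with $\by\in\Gamma$ and $\delta=x_{i+1}-x_i$. The segment from $\by$ to $\bx$ lies in $\Omega_0$, apart from its endpoint $\by$.

\begin{lem}\label{walllem}
If $(x_i,x_{i+1})$ is a two-leg interval of $F$, then for each $\by\in\Gamma$,
\be\label{wallest}
W(\by+\delta\bxi)=O(1)\quad\text{and}\quad(1-P)W(\by+\delta\bxi)=O(\delta)\quad\text{as $\delta\downarrow0$.}
\ee
\end{lem}

\begin{proof}
All estimates below hold for small $\delta$, locally uniformly in $\by$. Because $\partial_\delta=(\partial_{i+1}-\partial_i)/2$, the system (\ref{system}) gives
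\be\label{ode}
\partial_\delta W=-\frac{g}{\delta}(1-P)W+RW,
\ee
where the matrix $R=R(\by,\delta)$ is $O(1)$. In terms of $W^\pm:=\frac{1}{2}(1\pm P)W$, this implies that
\be\label{split}
|\partial_\delta(\delta^{2g}W^-)|\leq C\delta^{2g}|W|,\qquad|\partial_\delta W^+|\leq C|W|.
\ee
\begin{enumerate}
\item \emph{The leading coefficient exists.} From (\ref{ode}) we have $|\partial_\delta W|\leq(2g/\delta+C)|W|$, so $W=O(\delta^{-2g})$ by Gr\"onwall's inequality. Then (\ref{split}) shows that $\delta^{2g}W^-$ has a bounded $\delta$-derivative and, because $2g>1$, that $\delta^{2g}W^+=O(\delta)$. Hence, the limit
\be
A(\by):=\lim_{\delta\downarrow0}\delta^{2g}W(\by+\delta\bxi)
\ee
exists locally uniformly and satisfies $PA=-A$. Thus $\delta^{2g}W$ extends continuously to $\Omega_0\cup\Gamma$, and $A_S=0$ whenever $S$ contains both or neither of $i$ and $i+1$.

\item \emph{The leading coefficient vanishes.} We send $x_{i+1}\downarrow x_i$ with the other coordinates fixed. Because $2g-1=2\theta_1+g/2$, the two-leg condition (\ref{twoleg}) says that $\delta^{2g-1}u\rightarrow0$. Also, $\delta^{2g}\partial_{i+1}u\rightarrow A_{\{i+1\}}$ and $\delta^{1-2g}\rightarrow\infty$, so l'H\^opital's rule gives
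\be
0=\lim_{\delta\downarrow0}\frac{u}{\delta^{1-2g}}=\frac{A_{\{i+1\}}}{1-2g}.
\ee
Hence $A_{\{i\}}=-A_{\{i+1\}}=0$, so $A_S=0$ on $\Gamma$ for all $S$ with $|S|\leq1$.

For $m\notin\{i,i+1\}$, the derivative $\partial_m$ is tangent to $\Gamma$, and the coefficients of (\ref{system}) with $j=m$ are continuous up to $\Gamma$. So $\partial_m(\delta^{2g}W)$ also converges locally uniformly, and in the limit,
\be\label{tangent}
A_{S\cup\{m\}}=\partial_mA_S+g\sum_{k\neq m}\frac{A_S-A_{(mk)S}}{y_m-y_k},\quad m\notin S\cup\{i,i+1\}.
\ee
The right side involves only sets of size $|S|$. Every set with at least two elements has the form $S\cup\{m\}$ that appears on the left side, except for $\{i,i+1\}$, and we already know that $A_{\{i,i+1\}}=0$. By induction on the size of the set, $A=0$.

\item \emph{The bound improves.} Suppose that $W=O(\delta^{-p})$ for some $p\in[0,2g]$. We integrate the first inequality of (\ref{split}) from zero to $\delta$, using $A=0$, and the second from $\delta$ to a small fixed $b$. This gives
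\be\label{improve}
W^-=O(\delta^{1-p}),\qquad W^+=O\bigg(1+\int_\delta^b\eta^{-p}\,{\rm d}\eta\bigg).
\ee
Thus, we may replace $p$ by $\max\{p-\frac{1}{2},0\}$. Starting from $p=2g$, we reach $p=0$ after finitely many replacements. Then (\ref{improve}) with $p=0$ is (\ref{wallest}).\qedhere
\end{enumerate}
\end{proof}

\subsection{Estimates in the interior}\label{interior}

Now we suppose that $F\neq0$. Let $r$ be the largest size of a set $S$ such that $W_S$ is not identically zero on $\Omega_0$. Let $U$ be the vector obtained from $W$ by keeping the entries with $|S|=r$ and replacing the others by zero. The maps $P_{jk}$ preserve the size of a set, and $(E_jW)_S=0$ if $|S|=r$. Therefore, (\ref{system}) gives the KZ equations
\be\label{KZ}
\partial_jU=-g\sum_{k\neq j}\frac{(1-P_{jk})U}{x_j-x_k}.
\ee
We define $\varphi:=|U|^2$ and $q_{jk}:=|U-P_{jk}U|^2=q_{kj}$. From (\ref{positive}) and (\ref{KZ}), we find
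\be\label{grad}
\partial_j\varphi=-g\sum_{k\neq j}\frac{q_{jk}}{x_j-x_k},\quad\text{and hence}\quad\sum_{j=1}^n\partial_j\varphi=0.
\ee

\begin{lem}\label{convexlem}
The function $\varphi$ is positive and convex on $\Omega_0$.
\end{lem}

\begin{proof}
Along a line in $\Omega_0$ with constant velocity $\boldsymbol{a}$, (\ref{KZ}) is the linear ODE $U'=-BU$, where
\be
B:=g\sum_{j<k}\frac{a_j-a_k}{x_j-x_k}(1-P_{jk}),\qquad B'=-g\sum_{j<k}\left(\frac{a_j-a_k}{x_j-x_k}\right)^2(1-P_{jk}).
\ee
Because $\Omega_0$ is convex, if $U$ vanished at one point, then it would vanish everywhere, contrary to the choice of $r$. So $\varphi>0$. Because $B$ is symmetric, differentiating $\varphi'=-2\langle U,BU\rangle$ gives
\[
\varphi''=4|BU|^2-2\langle U,B'U\rangle=4|BU|^2+g\sum_{j<k}\left(\frac{a_j-a_k}{x_j-x_k}\right)^2q_{jk}\geq0.\qedhere
\]
\end{proof}

\begin{lem}\label{orderlem}
If $(x_i,x_{i+1})$ is a two-leg interval of $F$, then $\partial_i\varphi\leq\partial_{i+1}\varphi$ at every point of $\Omega_0$.
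\end{lem}

\begin{proof}
We use the notation of section \ref{oneinterval} and fix $\by\in\Gamma$. At the point $\bx=\by+\delta\bxi$, (\ref{grad}) gives
\be\label{normal}
2\partial_\delta\varphi=\partial_{i+1}\varphi-\partial_i\varphi=-\frac{2g\,q_{i,i+1}}{\delta}-g\sum_{k\neq i,i+1}\left(\frac{q_{i+1,k}}{x_{i+1}-x_k}-\frac{q_{ik}}{x_i-x_k}\right).
\ee
By lemma \ref{walllem}, $U=O(1)$ and $PU=U+O(\delta)$. So $q_{i,i+1}=O(\delta^2)$ and $q_{ik}=O(1)$. Also, because $P_{i+1,k}=PP_{ik}P$,
\[q_{i+1,k}=|PU-P_{ik}PU|^2=q_{ik}+O(\delta).\]
Hence, (\ref{normal}) tends to zero as $\delta\downarrow0$. By lemma \ref{convexlem}, it is a nondecreasing function of $\delta$. It is therefore nonnegative for every $\delta$ such that $\by+\delta\bxi\in\Omega_0$, and each point of $\Omega_0$ has this form.
\end{proof}

\section{Proof of theorem \ref{main}}\label{theproof}

We now combine the inequalities of lemma \ref{orderlem} with the homogeneity of $F$.

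\mainthm*

\begin{proof}
Suppose that $F\neq0$. The second identity of (\ref{ward}) says that $F$ is homogeneous of degree $-2N\theta_1$. By (\ref{udef}), $u$ is then homogeneous of degree $-d$, where
\be\label{degree}
d=2N\theta_1+\frac{g}{2}N(2N-1)=gN(N+1)-N>0.
\ee
Thus $u$ is not constant, so some $W_{\{j\}}=\partial_ju$ is not identically zero, and $r\geq1$. By lemma \ref{systemlem}, $\varphi$ is homogeneous of degree $-2(d+r)$. We bound $\partial_1\varphi$ from below and from above.
\begin{enumerate}
\item Let $c$ be the mean of $x_2,x_3,\ldots,x_n$. Lemma \ref{orderlem} gives $\partial_2\varphi\leq\partial_3\varphi\leq\ldots\leq\partial_n\varphi$, so
\be
\sum_{j=2}^n(x_j-c)\partial_j\varphi=\frac{1}{n-1}\sum_{2\leq j<k\leq n}(x_k-x_j)(\partial_k\varphi-\partial_j\varphi)\geq0.
\ee
Euler's identity and (\ref{grad}) give $\sum_{j=1}^n(x_j-c)\partial_j\varphi=-2(d+r)\varphi$. Therefore,
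\be\label{lower}
2(d+r)\varphi\leq(c-x_1)\,\partial_1\varphi.
\ee

\item We call a pair $(S,S')$ of $r$-element sets \emph{adjacent} if $1\in S$ and $S'=(1k)S$ for some $k\notin S$. A set that contains $1$ belongs to $n-r$ adjacent pairs, and a set that does not contain $1$ belongs to $r$ of them. By the Cauchy-Schwarz inequality,
\be
\sum_{k=2}^nq_{1k}=2\sum_{(S,S')\text{ adjacent}}(U_S-U_{S'})^2\leq2n\sum_{(S,S')\text{ adjacent}}\left(\frac{U_S^2}{n-r}+\frac{U_{S'}^2}{r}\right)\leq2n\varphi.
\ee
(If $r=n$, then there are no adjacent pairs, and the bound is trivial.) So by (\ref{grad}),
\be\label{upper}
\partial_1\varphi=g\sum_{k=2}^n\frac{q_{1k}}{x_k-x_1}\leq\frac{2gn\varphi}{x_2-x_1}.
\ee
\end{enumerate}
Because $\varphi>0$, (\ref{lower}) and (\ref{upper}) imply that $d+r\leq gn(c-x_1)/(x_2-x_1)$ for all $\bx\in\Omega_0$. Sending $x_1\rightarrow-\infty$ with the other coordinates fixed, we find that $d+r\leq2gN$. By (\ref{degree}), this says that
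\be\label{contradiction}
r+gN(N-1)\leq N.
\ee
But $r\geq1$, and $gN>1$ because $g>1/2$ and $N\geq2$. The left side of (\ref{contradiction}) thus exceeds $1+(N-1)=N$, a contradiction. Hence, $F=0$.
\end{proof}

\section{Summary}

We have proven the main result of \cite{fk2} for all $\kappa\in(0,8)$ and $N>1$. A nonzero solution of the null-state PDEs yields a nonzero solution $U$ of the KZ equations (lemma \ref{systemlem}), and $\varphi=|U|^2$ is convex (lemma \ref{convexlem}). Each two-leg interval orders two consecutive partial derivatives of $\varphi$ (lemmas \ref{walllem} and \ref{orderlem}), and the resulting chain of inequalities is incompatible with the degree of $\varphi$.

The only boundary analysis is that of the ODE (\ref{ode}). It needs no series expansion, so the values of $\kappa$ at which logarithms may appear require no separate treatment. The condition $\kappa<8$ enters as $2g>1$, in lemma \ref{walllem} and in the comparison of degrees. The condition $N>1$ enters only in the last step. For $N=1$, the solution $F(\bx)=(x_2-x_1)^{-2\theta_1}$ has $r=1$ and gives equality in (\ref{contradiction}).

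\end{document}
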